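\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
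\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of nonlinear stability for active suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coti Zelati, Dietert and G\'erard-Varet proved that the isotropic state of the Saintillan--Shelley model is nonlinearly stable, without translational diffusion and under the sharp spectral condition. We derive their theorem from a single energy inequality. The energy is the squared $H^s_xL^2_p$ norm plus a quadratic correction built from the linearised flow. This correction gains a full derivative in $x$, so the quasilinear convection term never enters the linear analysis. That analysis reduces to a scalar ordinary differential equation, which is coercive on a half circle in the complex plane, uniformly in the rotational diffusivity $\nu$. Neither enhanced dissipation nor commuting vector fields are used. The argument also raises the admissible size of the perturbation from $\nu^{3/2}$ to $\nu^{1/2}$, gives a stability estimate that is uniform in $\nu$, and applies to every real $s>3/2$.
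\end{abstract}

\maketitle

\section{The model and main results}

Swimming bacteria stir the fluid around them, and the resulting flow carries and turns them. For a dilute suspension of elongated swimmers, Saintillan and Shelley \cite{SS} describe this feedback by a kinetic equation coupled to the Stokes system. The unknowns are the density $\Psi(t,x,p)$ of swimmers with position $x\in\T^3=(\R/\Z)^3$ and orientation $p\in\Sp$, the fluid velocity $u(t,x)$, normalised to have zero mean, and the pressure $q(t,x)$. The isotropic state $\Psi=\frac1{4\pi}$, $u=0$ is an equilibrium. In dimensionless variables, the perturbation $\psi=\Psi-\frac1{4\pi}$ solves
\begin{equation}\label{SS}
\begin{aligned}
&\pa_t\psi+(p+u)\cdot\na_x\psi-\frac{3\gamma}{4\pi}(p\otimes p):E(u)+\na_p\cdot\big(\Omega[u]\,\psi\big)=\nu\Delta_p\psi,\\
&-\Delta_xu+\na_xq=\iota\,\na_x\cdot\int_{\Sp}\psi\,p\otimes p\,\dd p,\qquad \na_x\cdot u=0 .
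\end{aligned}
\end{equation}
Here $E(u)$ and $W(u)$ denote the symmetric and antisymmetric parts of $\na_xu$, and
\[
\Omega[u]=\mathbb{P}_{p^\perp}\big[(\gamma E(u)+W(u))p\big],\qquad \mathbb{P}_{p^\perp}=I-p\otimes p,
\]
is Jeffery's angular velocity. The parameters are the rotational diffusivity $\nu>0$, the shape factor $\gamma\in[-1,1]$, and the strength $\iota\ne0$ of the active stress, which is positive for pullers and negative for pushers. There is no diffusion in $x$.

The linearised problem with $\nu=0$ was studied in \cite{SS,HS,AO,CDG1}. To state the resulting criterion, let
\[
S(b)=2b^3-\frac43b+(b^4-b^2)\ln\frac{1-b}{1+b},\qquad |b|<1 .
\]
This odd function has exactly one zero $b_c\approx0.623$ in $(0,1)$, because
\[
\frac{S(b)}{b^2(1-b^2)}=-\frac4{3b}+\frac{2b}{3(1-b^2)}+\ln\frac{1+b}{1-b}
\]
increases from $-\infty$ to $+\infty$ on that interval. The spectral stability condition is
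\begin{equation}\label{SC}
-\frac{\gamma\iota}{2\pi}<\Gamma_c:=\frac{4}{3\pi b_c^2(1-b_c^2)} .
\end{equation}
For elongated swimmers ($\gamma\ge0$), it is automatic in the case of pullers and reads $\gamma|\iota|<2\pi\Gamma_c$ in the case of pushers.

Albritton and Ohm \cite{AO} proved nonlinear stability for pullers, and for pushers whose coupling is small in terms of $\nu$. They add a diffusion $\kappa\Delta_x\psi$ and take data that are small in terms of $\kappa$. Coti Zelati, Dietert and G\'erard-Varet showed in \cite{CDG1} that \eqref{SC} gives linear stability for small $\nu>0$, and in \cite{CDG2} that it gives nonlinear stability for \eqref{SS} itself. We know of no other proof of the latter result. The aim of this paper is to give a much shorter one, which does not rely on the results of \cite{AO,CDG1,CDG2}.

\subsection{Statement and outline of the proof}

\begin{theorem}\label{thm:main}
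Fix a real number $s>\frac32$ and suppose that \eqref{SC} holds. There are $\nu_0\in(0,1]$ and $C_0,\delta_0>0$, depending only on $\gamma$, $\iota$ and the fixed index $s$, with the following property. If $0<\nu\le\nu_0$ and
\begin{equation}\label{eq:small}
\|\psi^{\init}\|_{H^s_xL^2_p}\le\delta_0\,\nu^{\frac12},
\end{equation}
then \eqref{SS} has a unique global solution with $\psi(0)=\psi^{\init}$, $\psi\in C([0,\infty);H^s_xL^2_p)$ and $\na_p\psi\in L^2_{\mathrm{loc}}([0,\infty);H^s_xL^2_p)$. It satisfies
\begin{equation}\label{eq:main}
\sup_{t\ge0}\|\psi(t)\|^2_{H^s_xL^2_p}+\int_0^\infty\Big(\nu\|\na_p\psi\|^2_{H^s_xL^2_p}+\|\na_xu\|^2_{H^s_x}\Big)\dd t\le C_0\|\psi^{\init}\|^2_{H^s_xL^2_p}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1]{CDG2}. There, $s>\frac72$ is an integer, the smallness condition has $\nu^{3/2}$ in place of $\nu^{1/2}$, and the right-hand side of the estimate carries an extra factor $\nu^{-1}$. We make no claim that the exponent $\frac12$ is optimal.

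\begin{remark}\label{rem:sign}
In \cite{CDG2} the spectral condition is written as $\gamma|\iota|<2\pi\Gamma_c$ for $\iota<0$, with no restriction for $\iota>0$. This is the same as \eqref{SC} unless $\gamma<0<\iota$. The clause for $\iota>0$ presupposes $\gamma\ge0$, which is the setting of \cite{CDG1}. Indeed, the linearised equation depends only on the product $\gamma\iota$, so pullers with $\gamma<0$ behave like pushers and can be unstable; see Remark~\ref{rem:sharp}. The form \eqref{SC} accounts for all signs.
\end{remark}

For pushers, the $H^s_xL^2_p$ energy estimate produces a term $\|\na_xu\|_{H^s}^2$ with the wrong sign, which has to be controlled through \eqref{SC}. If one does this by Duhamel's formula, the source $u\cdot\na_x\psi$ loses a derivative. The remedy in \cite{CDG2} is to put the convection into the linear operator. One then needs enhanced dissipation and mixing for $\pa_t+(p+u)\cdot\na_x-\nu\Delta_p$, with all Fourier modes coupled. These are obtained from time-weighted hypocoercive functionals and localised vector fields, and fed into a non-autonomous Volterra equation whose analysis rests on \cite{CDG1}.

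We correct the energy instead. Consider the quadratic form
\[
\psi\longmapsto\int_0^\infty\|\na_xu^{\mathrm{lin}}(t)\|_{H^s}^2\,\dd t,
\]
where $u^{\mathrm{lin}}$ is the velocity of the \emph{linearised} solution with datum $\psi$. Its derivative along the linearised flow is $-\|\na_xu\|_{H^s}^2$, so a multiple of it cancels the bad term. The mode $k$ evolves on the time scale $|k|^{-1}$, so the time integral gains a factor $|k|^{-1}$. This pays for the derivative in $u\cdot\na_x\psi$. The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec2} we show that \eqref{SC} keeps the dispersion function away from zero, uniformly for small $\nu$. This follows from one integration by parts along a half circle.
\item In Section~\ref{sec3} we bound the quadratic form above by comparison with a suspension of pullers, for which the bound is the energy identity. We then add a small term that damps the spatial density.
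\item In Section~\ref{sec4} we differentiate the corrected energy along the nonlinear flow.
\end{itemize}
The routine construction of the solution is in Appendix~\ref{app}. We do not recover the enhanced dissipation and mixing estimates of \cite[Theorem~2]{CDG2}, which have their own interest; they are not needed for stability.

\subsection{The linearised equation on the sphere}

Write $\psi=\sum_{k\in2\pi\Z^3}\psi_k(t,p)\e^{\ii k\cdot x}$. For $k\neq0$, set $\hat k=k/|k|$ and
\[
\Phi_k(p)=\sqrt{\tfrac3{4\pi}}\,(p\cdot\hat k)\,\mathbb{P}_{\hat k^\perp}p,\qquad \sigma_k[g]=\int_{\Sp}g\,\Phi_k\,\dd p .
\]
Solving the Stokes system gives
\begin{equation}\label{eq:u}
u_k=\sqrt{\tfrac{4\pi}3}\,\frac{\ii\iota}{|k|}\,\sigma_k[\psi_k].
\end{equation}
The $k$-th mode of $(p\otimes p):E(u)$ is $\ii(p\cdot k)(p\cdot u_k)$. Hence \eqref{SS} becomes
\begin{equation}\label{eq:abstract}
\pa_t\psi=L\psi+N(\psi),\qquad N(\psi)=-u\cdot\na_x\psi-\na_p\cdot(\Omega[u]\psi),
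\end{equation}
where $(L\psi)_k=L_k\psi_k$, with $L_0=\nu\Delta_p$ and
\[
L_kg=-\ii(k\cdot p)g+\nu\Delta_pg-\gamma\iota\,\Phi_k\cdot\sigma_k[g],\qquad k\ne0 .
\]
Each $L_k$ is a bounded perturbation of $\nu\Delta_p$. It therefore has domain $H^2(\Sp)$ and generates a strongly continuous semigroup on $L^2(\Sp)$. The next theorem is all that we need to know about it.

\begin{theorem}\label{thm:lin}
Suppose that \eqref{SC} holds. There are $\nu_0\in(0,1]$ and $C,\eta>0$, depending only on $\gamma\iota$, such that for every $\nu\in(0,\nu_0]$ and $k\in2\pi\Z^3\setminus\{0\}$ there is a self-adjoint operator $B_k$ on $L^2(\Sp)$ satisfying
\begin{equation}\label{eq:B}
B_k\ge-\frac12,\qquad \|B_k\|\le\frac C{|k|},
\end{equation}
and, for all $g\in H^2(\Sp)$,
\begin{equation}\label{eq:lyap}
2\Re\la L_kg,(1+B_k)g\ra\le-|\sigma_k[g]|^2-\nu\|\na_pg\|^2-\eta\nu\|g\|^2 .
\end{equation}
\end{theorem}

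The tools we combine all have precedents. Integrating a squared observation along the flow is Lyapunov's construction, see \cite{Datko} for semigroups. Its bound is a smoothing estimate in the sense of Kato \cite{Kato}, and the factor $|k|^{-1}$ is twice the half derivative of velocity averaging \cite{GLPS}. Han-Kwan and Rousset \cite{HKR} used averaging and a Penrose condition to overcome a loss of derivative in a Vlasov equation. Comparing a system with a damped one through a bounded transfer function is familiar in control theory \cite{AT}. The term that damps the density comes from the micro--macro method \cite{Guo,DMS}, which was applied to pullers in \cite{AO}; see also \cite{BF} for modified $H^s_xL^2_p$ energies in the Vicsek model. Lemma~\ref{lem:penrose} is a version of the Penrose analysis \cite{Penrose} carried out in \cite{AO,CDG1}, and its persistence for small $\nu$ was first proved in \cite{CDG1}, by vector fields. Finally, taking an inviscid limit along a complex path is classical for the Orr--Sommerfeld equation, see \cite{Lin,JW}. What makes it so short here is that one explicit path works for all spectral parameters at once, including those that resonate with the poles of the sphere.

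\subsection{Notation}

The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to the complex space $L^2(\Sp)$, and the dot product of vectors is bilinear. With $\la k\ra=\max(1,|k|)$, the space $\cH^r=H^r_xL^2_p$ carries the inner product and norm
\[
\la f,g\ra_r=\sum_k\la k\ra^{2r}\la f_k,g_k\ra,\qquad \|f\|_r^2=\la f,f\ra_r .
\]
For a function of $x$ alone, $\|\cdot\|_r$ is the analogous $H^r(\T^3)$ norm. We put $\psi_{\ne}=\psi-\int_{\T^3}\psi\,\dd x$ and $\Cp=\{\Re\lambda>0\}$. Constants implied by $\lesssim$ may depend on $s,\gamma,\iota$, and on nothing else.

\section{The linearised equation: dispersion relation}\label{sec2}

After a rotation of the sphere, $|k|^{-1}L_k$ takes the form
\begin{equation}\label{eq:normalised}
g\longmapsto-\ii p_3g+\eps\Delta_pg+\Gamma\,\Phi\cdot\sigma[g],\qquad \eps=\frac\nu{|k|},\quad\Gamma=-\frac{\gamma\iota}{|k|},
\end{equation}
where $\Phi=(\Phi^1,\Phi^2,0)=\sqrt{3/(4\pi)}\,p_3\,(p_1,p_2,0)$ and $\sigma[g]=\int g\Phi\,\dd p$. For $\eps\ge0$, the operator $-\ii p_3+\eps\Delta_p$ generates a contraction semigroup. Hence
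\[
D_\eps(\lambda)=\int_{\Sp}\Phi^1\,(\lambda+\ii p_3-\eps\Delta_p)^{-1}\Phi^1\,\dd p
\]
is holomorphic in $\Cp$. For $\eps=0$, integration in the longitude gives
\begin{equation}\label{eq:D0}
D_0(\lambda)=\frac34\int_{-1}^1\frac{z^2(1-z^2)}{\lambda+\ii z}\,\dd z .
\end{equation}
The dispersion function of \eqref{eq:normalised} is $1-\Gamma D_\eps$. In this section we prove the following bound.

\begin{proposition}\label{prop:disp}
For every compact set $I\subset(-\infty,\Gamma_c)$ there are $\eps_0\in(0,1]$ and $c,C>0$ such that
\[
|D_\eps(\lambda)|\le C,\qquad |1-\Gamma D_\eps(\lambda)|\ge c\qquad\text{for all }\lambda\in\Cp,\ \Gamma\in I,\ 0<\eps\le\eps_0 .
\]
\end{proposition}

\subsection{Coercivity on a half circle}

Fix $\lambda\in\Cp$ and $\eps\in(0,1]$. For a smooth function $h(z)$ of $z=p_3$, we have $\Delta_ph=(1-z^2)h''-2zh'$. Since $\Delta_pp_1=-2p_1$ and $\na_pp_1\cdot\na_pp_3=-p_1p_3$, it follows that
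\[
\Delta_p(p_1h)=p_1\big((1-z^2)h''-4zh'-2h\big)=p_1\big((1-z^2)h\big)'',
\]
and likewise with $p_2$. Thus, for $j=1,2$,
\begin{equation}\label{eq:A}
(\lambda+\ii p_3-\eps\Delta_p)(p_jh)=p_j\,Ah,\qquad Ah:=(\lambda+\ii z)h-\eps\big((1-z^2)h\big)''.
\end{equation}
We study $A$ on the lower half of the unit circle, oriented from $-1$ to $1$:
\[
\cC=\{z=-\e^{\ii\theta}:0\le\theta\le\pi\}.
\]
On $\cC$ one has
\begin{equation}\label{eq:arc}
\dd z=\ii z\,\dd\theta,\qquad 1-z^2=2\ii z\sin\theta,\qquad \Re(\ii z)=\sin\theta .
\end{equation}

\begin{lemma}\label{lem:coercive}
If $f$ is holomorphic near $\cC$, then $\|(1-z^2)f\|_{L^2(\cC)}\le2\|Af\|_{L^2(\cC)}$.
\end{lemma}

\begin{proof}
Let $w=(1-z^2)f$, which vanishes at both ends of $\cC$. By \eqref{eq:arc}, along $\cC$ we have $f\,\dd z=\frac{w}{2\sin\theta}\,\dd\theta$ and $\dd\bar w=\overline{\ii z\,w'}\,\dd\theta$. An integration by parts gives
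\[
\int_\cC(Af)\,\bar w\,\dd z=\int_0^\pi\Big(\frac{\lambda+\ii z}{2\sin\theta}\,|w|^2+\eps\,\overline{\ii z}\,|w'|^2\Big)\dd\theta .
\]
The real part of the right-hand side is at least $\frac12\int_0^\pi|w|^2\dd\theta$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

To use this estimate, we need a solution of the resolvent equation that extends to $\cC$.

\begin{lemma}\label{lem:holo}
The equation $Ah=z$ has a holomorphic solution in the disc $\{|z|<2\}$.
\end{lemma}

\begin{proof}
Let $X$ be the Banach space of bounded holomorphic functions on this disc. For $f\in X$, let $w$ solve $w''=f$ with $w(\pm1)=0$, and put $Tf=w/(1-z^2)$. The map $f\mapsto w$ is compact on $X$ by the Arzel\`a--Ascoli theorem, and $\|Tf\|_X\le\frac13\|w\|_X$ by the maximum principle. So $T$ is compact. It suffices to solve
\[
\eps h-T\big((\lambda+\ii z)h\big)=-Tz
\]
in $X$. A solution of the homogeneous equation satisfies $Ah=0$, and so vanishes by Lemma~\ref{lem:coercive}. The Fredholm alternative applies.
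\end{proof}

With this $h$, define $H_\lambda(p)=\sqrt{3/(4\pi)}\,h(p_3)\,(p_1,p_2,0)$, a smooth function on $\Sp$. By \eqref{eq:A} and integration in the longitude,
\begin{equation}\label{eq:H}
(\lambda+\ii p_3-\eps\Delta_p)H_\lambda=\Phi,\qquad \int_{\Sp}H_\lambda\otimes\Phi\,\dd p=D_\eps(\lambda)\operatorname{diag}(1,1,0),
\end{equation}
and
\begin{equation}\label{eq:Deps}
D_\eps(\lambda)=\frac34\int_{-1}^1z(1-z^2)h(z)\,\dd z .
\end{equation}

\begin{lemma}\label{lem:limit}
For all $\lambda\in\Cp$ and $\eps\in(0,1]$, we have $|D_\eps(\lambda)-D_0(\lambda+\sqrt\eps)|\lesssim\eps^{1/4}$.
\end{lemma}

\begin{proof}
Let $\omega=\lambda+\sqrt\eps+\ii z$ and $f=h-z/\omega$. The only zero of $\omega$ has positive imaginary part, so $f$ is holomorphic near the closed lower half of the unit disc. From $Ah=z$ we get
\[
Af=\frac{\sqrt\eps\,z}\omega+\eps\Big(\frac{z(1-z^2)}\omega\Big)''
=\frac{\sqrt\eps\,z}\omega-\eps\Big(\frac{6z}\omega+\frac{2\ii(1-3z^2)}{\omega^2}+\frac{2z(1-z^2)}{\omega^3}\Big).
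\]
On $\cC$ we have $|\omega|\ge\sqrt\eps+\sin\theta$, and in particular $\sqrt\eps\le|\omega|$ and $|1-z^2|\le2|\omega|$. Hence $|Af|\le19\sqrt\eps/|\omega|$ there, and
\[
\|Af\|_{L^2(\cC)}^2\lesssim\int_0^\pi\frac{\eps\,\dd\theta}{(\sqrt\eps+\sin\theta)^2}\lesssim\sqrt\eps .
\]
By \eqref{eq:D0}, \eqref{eq:Deps} and Cauchy's theorem,
\[
D_\eps(\lambda)-D_0(\lambda+\sqrt\eps)=\frac34\int_\cC z(1-z^2)f\,\dd z,
\]
so the claim follows from Lemma~\ref{lem:coercive}.
\end{proof}

\subsection{The Penrose condition}

It remains to locate the values of the explicit function $D_0$.

\begin{lemma}\label{lem:penrose}
The closure $K$ of $D_0(\Cp)$ is compact, and $K\cap\R\subset[0,1/\Gamma_c]$.
\end{lemma}

\begin{proof}
Move the integral \eqref{eq:D0} to $\cC$. By \eqref{eq:arc}, the integrand is then bounded by $2$ for all $\Re\lambda\ge0$. By dominated convergence, $D_0$ extends continuously to the compact set $\overline{\Cp}\cup\{\infty\}$, with $D_0(\infty)=0$, and $K$ is the image of that set. Formula \eqref{eq:D0} also shows that $\Re D_0>0$ in $\Cp$. So $K\cap\R\subset[0,\infty)$, and $D_0$ is not constant.

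Let $a=\max(K\cap\R)$ and suppose that $a>0$. The set $D_0(\Cp)$ is open, so it does not contain $a$. Thus $a=D_0(-\ii b)$ for some $b\in\R$. The Plemelj formula gives $\Re D_0(-\ii b)=0$ if $|b|\ge1$, while for $|b|<1$
\[
\frac43D_0(-\ii b)=\pi b^2(1-b^2)-\ii\,\mathrm{p.v.}\!\int_{-1}^1\frac{z^2(1-z^2)}{z-b}\,\dd z=\pi b^2(1-b^2)+\ii S(b).
\]
As $a$ is real and positive, $b=\pm b_c$ and $a=1/\Gamma_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disp}]
By Lemma~\ref{lem:penrose}, the function $(\Gamma,\zeta)\mapsto1-\Gamma\zeta$ has no zero on the compact set $I\times K$. Its modulus therefore has a positive minimum there. By Lemma~\ref{lem:limit}, every value of $D_\eps$ lies within distance $O(\eps^{1/4})$ of $K$. Both bounds follow for small $\eps_0$.
\end{proof}

\begin{remark}\label{rem:sharp}
We justify the assertion of Remark~\ref{rem:sign}; this is not used later. Let $\Gamma=-\gamma\iota/(2\pi)$ and suppose that $1-\Gamma D_0$ has a zero in $\Cp$. This is evident when $\Gamma$ is the positive number $1/D_0(1)$, and it holds for every $\Gamma>\Gamma_c$ by \cite{CDG1}. By Lemma~\ref{lem:limit} and Hurwitz's theorem, $1-\Gamma D_\eps$ has a zero $\lambda\in\Cp$ when $\eps=\nu/(2\pi)$ is small. By \eqref{eq:H}, the first component of $H_\lambda$ is then an eigenfunction of $L_{2\pi e_3}$ with eigenvalue $2\pi\lambda$. Whatever the sign of $\iota$, no bound $\sup_t\|\psi(t)\|_s\le C(\nu)\|\psi^{\init}\|_s$ can then hold for all small data. Otherwise we could apply it to the data $\delta\psi^{\init}$, divide by $\delta$ and take a weak limit as $\delta\to0$, and all linearised solutions would be bounded.
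\end{remark}

\section{The linearised equation: Lyapunov functional}\label{sec3}

We now prove Theorem~\ref{thm:lin}. Let $I$ be the segment with endpoints $0$ and $-\gamma\iota/(2\pi)$. It lies in $(-\infty,\Gamma_c)$ by \eqref{SC}, and we take $\nu_0=\eps_0$ from Proposition~\ref{prop:disp}. Throughout the section $\nu\le\nu_0$ and $|k|\ge2\pi$, so the parameters in \eqref{eq:normalised} satisfy $\Gamma\in I$ and $\eps\le\eps_0$. The plain energy identity is
\begin{equation}\label{eq:energy}
2\Re\la L_kg,g\ra=-2\nu\|\na_pg\|^2-2\gamma\iota\,|\sigma_k[g]|^2 .
\end{equation}
Its last term may be positive, and it does not damp functions that are constant in $p$. We correct these two defects in turn.

\subsection{The active stress}

\begin{lemma}\label{lem:G}
There is a self-adjoint operator $G_k\ge0$ on $L^2(\Sp)$ with $\|G_k\|\lesssim|k|^{-1}$ and
\begin{equation}\label{eq:G}
2\Re\la L_kg,G_kg\ra=-|\sigma_k[g]|^2\qquad\text{for all }g\in H^2(\Sp).
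\end{equation}
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:smoothing}
\int_0^\infty|\sigma_k[\e^{tL_k}g]|^2\,\dd t\lesssim|k|^{-1}\|g\|^2\qquad\text{for all }g\in L^2(\Sp).
\end{equation}
Indeed, the left-hand side is then a bounded non-negative Hermitian form $\la G_kg,g\ra$. It satisfies $\la G_k\e^{\tau L_k}g,\e^{\tau L_k}g\ra=\int_\tau^\infty|\sigma_k[\e^{tL_k}g]|^2\dd t$, and differentiating at $\tau=0$ gives \eqref{eq:G}.

For $\mu\in\R$, let $g_\mu$ solve
\[
\pa_tg_\mu+\ii p_3g_\mu-\eps\Delta_pg_\mu=\mu\,\Phi\cdot y_\mu,\qquad y_\mu:=\sigma[g_\mu],\qquad g_\mu(0)=g .
\]
By \eqref{eq:normalised} and the change of time $t\mapsto|k|t$, estimate \eqref{eq:smoothing} amounts to $\|y_\Gamma\|_{L^2(0,\infty)}\lesssim\|g\|$. For $\mu=-1$, which describes pullers, the energy identity gives $\frac12\frac{\dd}{\dd t}\|g_{-1}\|^2+|y_{-1}|^2\le0$. Hence
\begin{equation}\label{eq:puller}
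\|y_{-1}\|_{L^2(0,\infty)}\le\|g\| .
\end{equation}
For large $\Re\lambda$, the Laplace transforms in time satisfy
\[
(\lambda+\ii p_3-\eps\Delta_p)\tilde g_\mu(\lambda)=g+\mu\,\Phi\cdot\tilde y_\mu(\lambda).
\]
Multiply by $H_\lambda$, without complex conjugation, and integrate by parts on $\Sp$. By \eqref{eq:H},
\[
\big(1-\mu D_\eps(\lambda)\big)\,\tilde y_\mu(\lambda)=\int_{\Sp}g\,H_\lambda\,\dd p .
\]
The right-hand side does not depend on $\mu$. Therefore, for large $\Re\lambda$,
\[
\tilde y_\Gamma(\lambda)=m(\lambda)\,\tilde y_{-1}(\lambda),\qquad m=\frac{1+D_\eps}{1-\Gamma D_\eps}.
\]
By Proposition~\ref{prop:disp}, $m$ is holomorphic in $\Cp$ and $|m|\lesssim1$. The Paley--Wiener theorem states that the Laplace transform is, up to a constant factor, an isometry from $L^2(0,\infty)$ onto the Hardy space of $\Cp$. So $m\,\tilde y_{-1}$ is the transform of a function with $L^2$ norm at most $\sup|m|\,\|y_{-1}\|_{L^2}$. This function is $y_\Gamma$, because the Laplace transform is injective. Together with \eqref{eq:puller}, this proves \eqref{eq:smoothing}.
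\end{proof}

\subsection{The density}

\begin{lemma}\label{lem:M}
There are an absolute constant $C_1>0$ and a self-adjoint operator $M_k$ on $L^2(\Sp)$ with $\|M_k\|\le4\pi/|k|$ and
\begin{equation}\label{eq:M}
2\Re\la L_kg,M_kg\ra\le-\|g\|^2+C_1\|\na_pg\|^2\qquad\text{for all }g\in H^2(\Sp).
\end{equation}
\end{lemma}

\begin{proof}
With $z=p\cdot\hat k$, consider the moments
\[
\rho=\int_{\Sp}g\,\dd p,\qquad j=\int_{\Sp}zg\,\dd p,\qquad r=\int_{\Sp}\big(z^2-\tfrac13\big)g\,\dd p .
\]
Define $M_k$ by the Hermitian form $\la M_kg,g\ra=|k|^{-1}\Im(j\bar\rho)$. The norm bound follows from the Cauchy--Schwarz inequality. Since $\int\Phi_k\,\dd p=\int z\Phi_k\,\dd p=0$ and $\Delta_pz=-2z$,
\[
\int_{\Sp}L_kg\,\dd p=-\ii|k|j,\qquad \int_{\Sp}zL_kg\,\dd p=-\ii|k|\big(\tfrac13\rho+r\big)-2\nu j .
\]
Therefore
\[
2\Re\la L_kg,M_kg\ra=-\frac13|\rho|^2-\Re(r\bar\rho)-\frac{2\nu}{|k|}\Im(j\bar\rho)+|j|^2 .
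\]
The functions $z$ and $z^2-\frac13$ have zero mean, so the Poincar\'e inequality on $\Sp$ gives $|j|+|r|\lesssim\|\na_pg\|$. It also gives $\|g\|^2\le\frac1{4\pi}|\rho|^2+\frac12\|\na_pg\|^2$. As $\nu\le1$ and $\frac13>\frac1{4\pi}$, Young's inequality yields \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Take $\eta=\min(\frac14,C_1^{-1})$ and
\[
B_k=(1+2|\gamma\iota|)\,G_k+\eta\nu M_k .
\]
Then \eqref{eq:B} follows from the two norm bounds, since $G_k\ge0$ and $\|M_k\|\le2$. Adding \eqref{eq:energy} to the corresponding multiples of \eqref{eq:G} and \eqref{eq:M} gives \eqref{eq:lyap}.
\end{proof}

\section{Nonlinear stability}\label{sec4}

Set $B_0=0$ and $(B\psi)_k=B_k\psi_k$. The corrected energy and its dissipation are
\[
\cE(\psi)=\la\psi,(1+B)\psi\ra_s,\qquad \cD(\psi)=\|\na_xu\|_s^2+\nu\|\psi_{\ne}\|_s^2+\nu\|\na_p\psi\|_s^2,
\]
where $u$ is given by \eqref{eq:u}. By \eqref{eq:B},
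\begin{equation}\label{eq:equiv}
\tfrac12\|\psi\|_s^2\le\cE(\psi)\lesssim\|\psi\|_s^2,
\end{equation}
and the correction gains one derivative:
\begin{equation}\label{eq:gain}
|\la f,B\psi\ra_s|\lesssim\|f\|_{s-1}\|\psi_{\ne}\|_s .
\end{equation}

\subsection{The nonlinear terms}

We only need the usual product and commutator estimates. For $R\ge1$, let $\Lambda_R$ be the Fourier multiplier in $x$ with symbol $\Lambda_R(k)=\min(\la k\ra,R)^s$.

\begin{lemma}\label{lem:N}
Let $\psi$ be real-valued, with $\psi,\na_p\psi\in\cH^s$. Then, uniformly in $R$,
\begin{align}
\|N(\psi)\|_{s-1}&\lesssim\|\na_xu\|_s\big(\|\psi\|_s+\|\na_p\psi\|_s\big),\label{eq:N1}\\
|\la\Lambda_RN(\psi),\Lambda_R\psi\ra_0|&\lesssim\|\psi\|_s\,\|\na_xu\|_s\big(\|\psi_{\ne}\|_s+\|\na_p\psi\|_s\big).\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
Since $s>\frac32$, the sequence $\la k\ra^{-s}$ is square summable. For $a=a(x)$ and $f=f(x,p)$, Young's convolution inequality then gives
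\begin{equation}\label{eq:young}
\Big\|\sum_\ell\big(\la k-\ell\ra^s+\la\ell\ra^s\big)\,|a_{k-\ell}|\,\|f_\ell\|\Big\|_{\ell^2_k}\lesssim\|a\|_s\|f\|_s .
\end{equation}
In particular, $\|af\|_s\lesssim\|a\|_s\|f\|_s$. Now $u\cdot\na_x\psi=\na_x\cdot(u\psi)$, with $\|u\|_s\le\|\na_xu\|_s$. Moreover, $\Omega[u]$ is a combination of fixed smooth tangent fields on $\Sp$, whose coefficients are the entries of $\na_xu$. This proves \eqref{eq:N1}. After an integration by parts in $p$, it also bounds the contribution of $\Omega[u]$ to \eqref{eq:N2} by
\[
\|\Omega[u]\psi\|_s\|\na_p\psi\|_s\lesssim\|\na_xu\|_s\|\psi\|_s\|\na_p\psi\|_s .
\]
For the convection term, $\la u\cdot\na_x\Lambda_R\psi,\Lambda_R\psi\ra_0=0$ because $u$ is divergence free. We are left with the commutator $[\Lambda_R,u\cdot\na_x]\psi$, whose $k$-th mode is
\[
\ii\sum_{\ell\ne0}\big(\Lambda_R(k)-\Lambda_R(\ell)\big)(u_{k-\ell}\cdot\ell)\,\psi_\ell .
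\]
By the mean value theorem,
\[
|\Lambda_R(k)-\Lambda_R(\ell)|\,|\ell|\lesssim|k-\ell|\big(\la k-\ell\ra^{s-1}+\la\ell\ra^{s-1}\big)|\ell|\lesssim|k-\ell|\big(\la k-\ell\ra^s+\la\ell\ra^s\big).
\]
So \eqref{eq:young} with $a=\na_xu$ gives $\|[\Lambda_R,u\cdot\na_x]\psi\|_0\lesssim\|\na_xu\|_s\|\psi_{\ne}\|_s$, and \eqref{eq:N2} follows.
\end{proof}

\subsection{The energy inequality}

To justify the computation, we carry it out on a truncated system. For an integer $n\ge1$, let $\Pi_n$ be the projection onto the modes $|k|\le n$. Let $\psi^{\init}_n$ be the projection of $\Pi_n\psi^{\init}$ onto the spherical harmonics of degree at most $n$. Consider
\begin{equation}\label{eq:trunc}
\pa_t\psi^n=L\psi^n+\Pi_nN(\psi^n),\qquad\psi^n=\Pi_n\psi^n,\qquad\psi^n(0)=\psi_n^{\init}.
\end{equation}
This is a finite system of semilinear heat equations on $\Sp$. It has a real-valued local solution with modes in $L^2_tH^2_p\cap H^1_tL^2_p$, which persists as long as its $\cH^0$ norm stays bounded (Appendix~\ref{app}, Step~1).

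\begin{proposition}\label{prop:apriori}
Suppose that \eqref{SC} holds and $\nu\le\nu_0$. There are $\delta_0,C_0>0$, depending only on $s,\gamma,\iota$, such that under \eqref{eq:small} each $\psi^n$ is global and satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
We drop the index $n$. Since $B$ commutes with $\Pi_n$,
\[
\frac{\dd}{\dd t}\cE(\psi)=2\Re\la L\psi,(1+B)\psi\ra_s+2\Re\la N(\psi),\psi\ra_s+2\Re\la N(\psi),B\psi\ra_s .
\]
By \eqref{eq:lyap}, \eqref{eq:u} and $L_0=\nu\Delta_p$, the first term is at most $-2c\,\cD(\psi)$, where $c=c(\gamma,\iota)>0$. We estimate the second term by \eqref{eq:N2} with $R=n$. We estimate the third by \eqref{eq:gain} and \eqref{eq:N1}, using $\|\psi_{\ne}\|_s\le\|\psi\|_s$. Both are bounded by a constant times
\[
\|\psi\|_s\,\|\na_xu\|_s\big(\|\psi_{\ne}\|_s+\|\na_p\psi\|_s\big)\le\nu^{-\frac12}\|\psi\|_s\,\cD(\psi).
\]
In view of \eqref{eq:equiv}, there is thus $C_2=C_2(s,\gamma,\iota)$ such that
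\begin{equation}\label{eq:final}
\frac{\dd}{\dd t}\cE(\psi)+\Big(2c-C_2\,\nu^{-\frac12}\cE(\psi)^{\frac12}\Big)\cD(\psi)\le0 .
\end{equation}
Choose $\delta_0$ so that \eqref{eq:small} implies $C_2\,\cE(\psi(0))^{1/2}<c\,\nu^{1/2}$. While this inequality holds, $\cE(\psi(t))$ is non-increasing, so by continuity it holds on the whole interval of existence. Hence
\[
\cE(\psi(t))+c\int_0^t\cD(\psi)\,\dd\tau\le\cE(\psi(0))\lesssim\|\psi^{\init}\|_s^2 .
\]
By \eqref{eq:equiv}, the solution is global and satisfies \eqref{eq:main}.
\end{proof}

Theorem~\ref{thm:main} follows on letting $n\to\infty$. The passage to the limit, the uniqueness and the continuity in time are checked in Appendix~\ref{app}.

\begin{remark}
A translational diffusion $\kappa\Delta_x\psi$ with $\kappa\ge0$ would add
\[
-2\kappa\sum_k\la k\ra^{2s}|k|^2\la\psi_k,(1+B_k)\psi_k\ra\le0
\]
to the derivative of $\cE$. So \eqref{eq:final} and Proposition~\ref{prop:apriori} hold with the same constants for all $\kappa\geq0$.
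\end{remark}

\appendix
\section{Existence and uniqueness}\label{app}

Here $\nu$ is fixed, and constants denoted by $C$ may depend on it.

\smallskip\noindent\emph{Step 1: the truncated system.}
System \eqref{eq:trunc} has the form $\pa_t\psi=\nu\Delta_p\psi+F_n(\psi)$ for finitely many functions on $\Sp$. The map $F_n$ is the sum of a bounded linear map and a bounded quadratic map from $H^1_p$ to $L^2_p$, and it preserves real-valued functions of $(x,p)$. The heat semigroup maps $L^2_p$ to $H^1_p$ with norm at most $C(1+t^{-1/2})$, so Picard iteration gives a local solution in $C_tH^1_p$. It lies in $L^2_tH^2_p\cap H^1_tL^2_p$, since it solves the heat equation with an $H^1_p$ datum and an $L^2_tL^2_p$ source. By \eqref{eq:u},
\[
\|F_n(\psi)\|_0\le C_n\big(1+\|\psi\|_0\big)\big(\|\psi\|_0+\|\na_p\psi\|_0\big).
\]
Testing the equation with $-\Delta_p\psi$ and using Gronwall's lemma, we see that the $H^1_p$ norm cannot blow up while $\|\psi\|_0$ is bounded.

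\smallskip\noindent\emph{Step 2: differences of solutions.}
Let $\psi,\psi'\in L^\infty(0,T;\cH^s)$ be real-valued, with $p$-gradients in $L^2(0,T;\cH^s)$ and velocities $u,u'$. Suppose that they solve \eqref{eq:abstract} with additional sources $f,f'\in L^2(0,T;\cH^0)$. Then $\chi=\psi-\psi'$ and $v=u-u'$ satisfy
\[
\pa_t\chi=L\chi-u\cdot\na_x\chi-v\cdot\na_x\psi'-\na_p\cdot\big(\Omega[u]\chi+\Omega[v]\psi'\big)+f-f'.
\]
We may test with $\chi$, because $\chi\in L^2_{t,x}H^1_p$ and $\pa_t\chi\in L^2_{t,x}H^{-1}_p$. The transport by $p+u$ drops out. By \eqref{eq:u} we have $\|v\|_1\lesssim\|\chi\|_0$ and $\|\na_xu\|_s\lesssim\|\psi\|_s$. The Sobolev embeddings $H^1\subset L^6$, $H^{s-1}\subset L^3$ and $H^s\subset L^\infty$ on $\T^3$ then give
\[
\|v\cdot\na_x\psi'\|_0+\|\Omega[u]\chi\|_0+\|\Omega[v]\psi'\|_0\lesssim\big(\|\psi\|_s+\|\psi'\|_s\big)\|\chi\|_0 .
\]
Integrating by parts in $p$ and absorbing $\|\na_p\chi\|_0$ into the diffusion, we obtain
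\begin{equation}\label{eq:diff}
\frac{\dd}{\dd t}\|\chi\|_0^2\le C\big(1+\|\psi\|_s^2+\|\psi'\|_s^2\big)\|\chi\|_0^2+\|f-f'\|_0^2 .
\end{equation}
With $f=f'=0$, this proves uniqueness.

\smallskip\noindent\emph{Step 3: convergence.}
The function $\psi^n$ solves \eqref{eq:abstract} with the source $f^n=(\Pi_n-1)N(\psi^n)$. By \eqref{eq:N1} and Proposition~\ref{prop:apriori}, $f^n=O(n^{1-s})$ in $L^2(0,T;\cH^0)$ for every $T$. By \eqref{eq:diff}, the sequence $(\psi^n)$ is Cauchy in $C([0,T];\cH^0)$, and so the velocities converge in $C([0,T];H^1)$. The nonlinear terms are in divergence form, so the limit $\psi$ solves \eqref{SS} in the sense of distributions, with datum $\psi^{\init}$. It satisfies \eqref{eq:main} by weak lower semicontinuity.

\smallskip\noindent\emph{Step 4: continuity in time.}
The limit is continuous in $\cH^0$ and bounded in $\cH^s$, hence weakly continuous in $\cH^s$. Test \eqref{eq:abstract} with $\Lambda_R^2\psi$. By \eqref{eq:energy}, \eqref{eq:N2} and \eqref{eq:main},
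\[
\Big|\frac{\dd}{\dd t}\|\Lambda_R\psi\|_0^2\Big|\le C\big(1+\|\na_p\psi\|_s^2\big).
\]
The right-hand side is locally integrable and independent of $R$. Letting $R\to\infty$ shows that $t\mapsto\|\psi(t)\|_s$ is continuous. Therefore $\psi\in C([0,\infty);\cH^s)$, which completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
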